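\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3cm,bottom=3cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cSIR}{c_{SIR}}
\newcommand{\ul}{\underline}
\newcommand{\wh}{\widehat}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{\bf Epidemic spreading along a line with fast diffusion:\\ a proof by travelling Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A road can make an epidemic travel faster. Berestycki, Roquejoffre and Rossi proved this for an $SIR$ model in a half-plane bounded by a line with its own diffusion. They showed that the epidemic has a spreading speed along the line, which exceeds the classical one exactly when the diffusivity of the line is more than twice that of the half-plane. We give a short, self-contained proof of their theorem, including the description of the final state. Below the critical speed, two convex sets of exponents are disjoint. A straight line separating them determines an explicit Gaussian, and this Gaussian, lowered by a constant, is a travelling subsolution. It replaces the truncated domains, complex exponents, eigenvalue problems and Hamilton--Jacobi limits of earlier proofs.
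\end{abstract}

\section{Context and motivation}\label{sec:context}

Infections follow the routes along which people move. To measure this effect, Berestycki, Roquejoffre and Rossi~\cite{SIRT} added to the diffusive $SIR$ model a compartment $T$ of infected individuals who travel on a line, the \emph{road}, bordering a half-plane, the \emph{field}. Their main theorem \cite[Theorem~3.6]{SIRT} says that, when the basic reproduction number exceeds~$1$, the final state of the epidemic advances along the road at a definite speed. It also says exactly when the road increases this speed.

The hard part of such a theorem is the lower bound on the speed. In~\cite{SIRT} it is imported from the work~\cite{BRR} of the same authors on biological invasions. There, the linearised system is penalised and restricted to a strip, and Rouch\'e's theorem yields solutions with complex exponents for speeds slightly below the critical speed of the strip. One positive cell of the real part is kept, which calls for a comparison principle adapted to such subsolutions, and the width of the strip is sent to infinity. The case in which the road does not increase the speed is treated separately. See~\cite{further,shape} for developments of this method.

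Other approaches to road-field systems have since been found. Giletti, Monsaingeon and Zhou~\cite{GMZ}, and Bogosel, Giletti and Tellini~\cite{BGT} in cylinders, use principal eigenvalues, again with complex exponents. Zhang~\cite{Zhang} combines dynamical systems methods in a strip with generalised principal eigenvalues. Henderson and Lam~\cite{HL} take a thin-front limit and apply the theory of flux-limited viscosity solutions. These methods also cover heterogeneous media or other geometries, which we do not consider.

The aim of this paper is to prove the theorem of~\cite{SIRT} with explicit barriers only. We use no result from the works just cited. The external tools are the strong maximum principle, Hopf's lemma and the local $L^q$ estimates for the scalar heat equation~\cite{LSU,Lieberman}.

Several ideas are borrowed. The exponential supersolutions, and the two curves whose contact defines the speed, come from~\cite{BRR}. Monotonicity in time and the stationary supersolution of Section~\ref{sec:comparison} are taken from~\cite{SIRT}. A Gaussian minus a constant is the classical barrier in Hopf's lemma~\cite{Hopf}. Treating a slowly varying logarithmic gradient as a local exponent is the principle of geometric optics, as in~\cite{ES,HL}. What appears to be new is the construction of a sheared Gaussian from a separating line, and the fact that it reaches every subcritical speed.

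\section{The model}\label{sec:model}

\subsection{The $SIRT$ system and its cumulative form}

Write $X=(x,y)$ and $\Omega=\RR\times(0,+\infty)$. The densities $S(t,X)$ of susceptibles, $I(t,X)$ of infected in the field and $T(t,x)$ of infected on the road obey
\[
\begin{cases}
\partial_tI-d\Delta I=\beta SI-\alpha I,\qquad \partial_tS=-\beta SI & (t>0,\ X\in\Omega)\\
\partial_tT-D\partial_{xx}T=\nu I-\mu T=d\,\partial_yI & (t>0,\ y=0),
\end{cases}
\]
where $d,D,\alpha,\beta,\mu,\nu$ are positive constants. Initially $S$ equals a constant $S_0>0$. The initial values $I_0,T_0$ are bounded, nonnegative and compactly supported, and $I_0$ is positive on a set of positive measure.

Following~\cite{SIRT}, set $u=\int_0^tT\,ds$ and $v=\int_0^tI\,ds$. Then $S=S_0e^{-\beta v}$, and
\begin{equation}\label{sys}
\begin{cases}
\partial_tu-D\partial_{xx}u=\nu v(t,x,0)-\mu u+T_0(x) & (t>0,\ x\in\RR)\\
\partial_tv-d\Delta v=f(v)+I_0(X) & (t>0,\ X\in\Omega)\\
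-d\,\partial_yv(t,x,0)=\mu u-\nu v(t,x,0) & (t>0,\ x\in\RR),
\end{cases}
\end{equation}
with $f(s)=S_0(1-e^{-\beta s})-\alpha s$. Throughout, $(u,v)$ is the solution of~\eqref{sys} with zero initial datum. As in~\cite{SIRT}, we take this solution as our starting point.

Solutions are understood to be continuous up to the initial time and the road, bounded on bounded time intervals, and locally of class $W^{2,1}_q$ up to the road after the initial time, for all $q<\infty$. Equations hold almost everywhere. Inequalities between pairs are meant for each component.

The function $f$ is strictly concave and $f(0)=0$. We put
\[
R_0:=\frac{\beta S_0}{\alpha},\qquad r:=f'(0)=\alpha(R_0-1).
\]
Let $v_*$ be the positive zero of $f$ if $R_0>1$, and $v_*:=0$ otherwise. In both cases,
\begin{equation}\label{f}
f>0\text{ in }(0,v_*),\qquad f(v_*)=0,\qquad f\text{ is strictly decreasing in }[v_*,+\infty).
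\end{equation}

\subsection{Organization of the paper}

Section~\ref{sec:analysis} states the results and explains the main idea. Section~\ref{sec:proofs} contains the proofs. In Section~\ref{sec:parameters} we read off from the formula for the speed how large it can be.

\section{Analysis of the model}\label{sec:analysis}

\subsection{The final state}

The spreading theorem refers to the final state of the epidemic, so we reprove its description as well \cite[Theorems~3.4 and~3.5]{SIRT}.

\begin{Th}\label{thm:state}
For every $R_0>0$, system~\eqref{sys} has exactly one nonnegative, bounded, stationary solution $(u_\infty,v_\infty)$. It is positive, it is the locally uniform limit of $(u,v)$ as $t\to+\infty$, and
\[
\lim_{|x|\to\infty}u_\infty(x)=\frac\nu\mu\,v_*,\qquad
\lim_{|X|\to\infty}v_\infty(X)=v_*.
\]
\end{Th}

Far from the outbreak, the proportion of the population that is eventually infected thus tends to $1-e^{-\beta v_*}$. This is positive only when $R_0>1$.

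\subsection{The speed along the line}

Let $R_0>1$. The benchmark is the speed without the road, $\cSIR:=2\sqrt{dr}$, see~\cite{AW}. For $a\in\RR$, define
\[
F(a,b):=r+d(a^2+b^2),\qquad
H(a,b):=Da^2-\mu+\frac{\mu\nu}{\nu+db},
\]
the first for $b\in\RR$ and the second for $b>-\nu/d$, and let
\begin{equation}\label{c*}
c_*:=\inf_{a>0,\ b>-\nu/d}\ \frac{\max\{F(a,b),H(a,b)\}}{a}.
\end{equation}
Here is the main theorem of~\cite{SIRT}, where the speed is denoted by $c^T_{SIR}$.

\begin{Th}\label{thm:speed}
Let $R_0>1$ and $0<\e<c_*$. Then, locally uniformly in $y\geq0$,
\begin{align}
&\lim_{t\to+\infty}\ \sup_{|x|\leq(c_*-\e)t}\big|(u(t,x),v(t,x,y))-(u_\infty(x),v_\infty(x,y))\big|=0,\label{inner}\\
&\lim_{t\to+\infty}\ \sup_{|x|\geq(c_*+\e)t}\big|(u(t,x),v(t,x,y))\big|=0.\label{outer}
\end{align}
Moreover, $c_*=\cSIR$ if $D\leq2d$, and $c_*>\cSIR$ if $D>2d$.
\end{Th}

The proof will give~\eqref{inner} uniformly in the triangles $|x|/c_*+y/\cSIR\leq\theta t$, for every $\theta<1$.

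We first describe the idea. Take the wave $e^{-a(x-ct)-by}$ in the field, with the road density that the exchange condition dictates. It is a positive supersolution of the linearised system when $(a,b)$ belongs to both sets
\[
\FF_c:=\{(a,b):F(a,b)\leq ca\},\qquad
\HH_c:=\{(a,b):b>-\nu/d,\ H(a,b)\leq ca\}.
\]
For a subsolution, we want instead a slowly modulated wave whose local exponent $-\nabla\log v$ avoids $\FF_c$ in the field and avoids $\HH_c$ on the road. The local exponent of a Gaussian is an \emph{affine} function of position. It maps the road onto a line and the field onto one side of that line. For $c<c_*$ the two sets are convex and disjoint, so we choose a line between them and map the field onto the side away from $\FF_c$.

\section{Proofs}\label{sec:proofs}

For functions $p(t,x)$ and $w(t,x,y)$ we write
\[
\PP w:=\partial_tw-d\Delta w,\qquad
\LL(p,w):=\partial_tp-D\partial_{xx}p+\mu p-\nu w|_{y=0},
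\]
\[
\wh w:=\frac1\mu\,(\nu w-d\,\partial_yw)|_{y=0}.
\]
System~\eqref{sys} then reads $\LL(u,v)=T_0$, $\PP v=f(v)+I_0$, $u=\wh v$.

\subsection{Comparison}\label{sec:comparison}

We need a maximum principle in which each inequality is required only where the corresponding unknown is positive. The proof is Stampacchia's truncation, with the weights that make the exchange terms symmetric, as in~\cite{BDR,BGT}.

\begin{Lemma}\label{lem:max}
Let $(p,w)$ be bounded from above for $t_1\leq t\leq t_2$, with the local regularity stated in Section~\ref{sec:model}, and let $K\geq0$. Assume that $(p,w)\leq0$ at $t=t_1$, and that
\[
\begin{cases}
\LL(p,w)\leq0 & \text{where }p>0\\
\PP w\leq Kw & \text{where }w>0\\
-d\,\partial_yw\leq\mu p-\nu w & \text{where }w>0\text{ and }y=0.
\end{cases}
\]
Then $(p,w)\leq0$ for $t_1\leq t\leq t_2$.
\end{Lemma}

\begin{proof}
Let $\zeta=(e^{-|X|}-1/n)_+$. Multiply the first inequality by $\mu p_+\zeta^2$ and the second by $\nu w_+\zeta^2$, and integrate by parts. Since $-\nabla w\cdot\nabla(w_+\zeta^2)\leq w_+^2|\nabla\zeta|^2$, and likewise for~$p$, we find
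\begin{multline*}
\frac12\frac{\mathrm d}{\mathrm dt}\Big(\mu\int_{y=0}p_+^2\zeta^2+\nu\int_\Omega w_+^2\zeta^2\Big)
\leq\mu D\int_{y=0}p_+^2|\partial_x\zeta|^2+\nu\int_\Omega w_+^2\big(d|\nabla\zeta|^2+K\zeta^2\big)\\
-\int_{y=0}(\mu p-\nu w)(\mu p_+-\nu w_+)\zeta^2 .
\end{multline*}
The last integral is nonnegative, and $\zeta,|\nabla\zeta|\leq e^{-|X|}$. Integrate in time and let $n\to\infty$. The bounded function $J(t):=\mu\int_\RR p_+^2e^{-2|x|}+\nu\int_\Omega w_+^2e^{-2|X|}$ then satisfies $J(t)\leq2(D+d+K)\int_{t_1}^tJ$. Hence $J\equiv0$.
\end{proof}

Because $f'$ is bounded from above on each half-line $[-C,+\infty)$, the lemma applies to the difference between a subsolution bounded from above and a supersolution bounded from below. We record three consequences.

First, $(u,v)\geq0$. Comparing $(u,v)$ with its time translates then shows that it is \emph{nondecreasing in $t$}. It also lies below every nonnegative, bounded, stationary supersolution.

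Second, $(u,v)$ is \emph{positive for $t>0$}, up to $y=0$. Indeed $\PP v+\alpha v\geq I_0$ in the field and $\nu v-d\,\partial_yv\geq0$ on the road, so $v>0$ by the strong maximum principle and Hopf's lemma. The first equation of~\eqref{sys} then gives $u>0$.

Third, $(u,v)$ is \emph{bounded}. The function $W=A(1+e^{-y\sqrt{\alpha/d}})$ satisfies
\[
\LL(\wh W,W)=A\sqrt{\alpha d},\qquad \PP W-f(W)\geq\alpha A-S_0,
\]
so $(\wh W,W)$ is a positive supersolution of~\eqref{sys} for $A$ large.

\subsection{The travelling Gaussian}\label{sec:gauss}

In this subsection $R_0>1$. For $c>0$, the set $\FF_c$ is empty or is a closed disc, possibly a point, contained in $\{a>0\}$. The set $\HH_c$ is convex and closed in $\RR^2$, because $H$ is convex and tends to $+\infty$ as $b\searrow-\nu/d$. The sublevel sets of the function minimised in~\eqref{c*} are the compact sets $\FF_c\cap\HH_c$. So \emph{the infimum is attained}, $c_*>0$, and $\FF_c\cap\HH_c=\emptyset$ for $c<c_*$.

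\begin{Lemma}\label{lem:line}
If $0<c<c_*$, there are $\kappa,b_0\in\RR$ such that
\[
b<\kappa a+b_0\quad\text{in }\FF_c,\qquad b>\kappa a+b_0\quad\text{in }\HH_c.
\]
\end{Lemma}

\begin{proof}
If $\FF_c$ is empty, take $\kappa=0$ and $b_0=-\nu/d$. Otherwise, we separate a compact convex set from a disjoint closed convex set: for some $\lambda_1,\lambda_2$,
\[
\max_{\FF_c}\,(\lambda_1a+\lambda_2b)<\inf_{\HH_c}\,(\lambda_1a+\lambda_2b).
\]
Here $\lambda_2\geq0$, since $\HH_c$ contains $\{0\}\times[0,+\infty)$. As $b$ is bounded on $\FF_c$ and bounded from below on $\HH_c$, the inequality survives a small increase of $\lambda_2$. We may thus assume that $\lambda_2>0$, and divide by it.
\end{proof}

The next lemma lets us lower a Gaussian by a constant, so that it is positive only on a bounded set.

\begin{Lemma}\label{lem:cut}
Let $G(t,X)=e^{-\Phi(X-t\xi)}$, where $\xi\in\RR^2$ and $\Phi$ is a quadratic polynomial with positive definite Hessian. Let $r_1<r$. There is $\eta\in(0,1)$ such that, for all small $\delta>0$, the function $\ul v:=\delta(G-\eta)$ satisfies $\PP\ul v\leq f(\ul v)$ at every point where $\ul v>0$ and $\PP G\leq r_1G$.
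\end{Lemma}

\begin{proof}
We may assume that $r_1>0$. Fix $r_2\in(r_1,r)$. The quotient
$\PP G/G=\xi\cdot\nabla\Phi-d|\nabla\Phi|^2+d\Delta\Phi$ is negative for $|X-t\xi|$ large. So there is $g\in(0,1)$ such that $G\geq g$ wherever $\PP G\geq0$. Take $\eta=(1-r_1/r_2)g$. At a point as in the statement, either $\PP G<0$, or $\PP G\leq r_1G\leq r_2(G-\eta)$. In both cases $\PP\ul v\leq r_2\ul v$. Finally, $r_2s\leq f(s)$ for $0\leq s\leq\delta\max G$ if $\delta$ is small.
\end{proof}

We now come to the lower bound.

\begin{Prop}\label{pro:lower}
Let $0<c<c_*$ and $0<c'<\cSIR$. There are $m\in(0,v_*)$ and $\tau>0$ such that
\[
v(t,x,y)\geq m\qquad\text{whenever}\quad t\geq\tau+\frac{|x|}c+\frac y{c'}.
\]
\end{Prop}

\begin{proof}
Take $\kappa,b_0$ from Lemma~\ref{lem:line}. For $\e>0$ to be chosen, define
\begin{equation}\label{G}
G(t,x,y):=\exp\Big(-\frac\e2(x-ct+\kappa y)^2-\frac\e2y^2-b_0y\Big).
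\end{equation}
Its local exponent $(a,b):=-\nabla\log G$ is
\[
a=\e(x-ct+\kappa y),\qquad b=\kappa a+b_0+\e y,
\]
and
\[
\partial_tG=caG,\qquad\partial_{xx}G=(a^2-\e)G,\qquad\partial_{yy}G=\big(b^2-\e(1+\kappa^2)\big)G.
\]

\smallskip
\emph{Step 1. The inequality in the field.}\\
We have
\[
\frac{\PP G}{G}=ca-d(a^2+b^2)+\e d(2+\kappa^2).
\]
For $y\geq0$, the point $(a,b)$ lies in the closed half-plane $\{b\geq\kappa a+b_0\}$, which does not depend on $\e$ and does not meet $\FF_c$. On this half-plane, $ca-d(a^2+b^2)$ is less than $r$ and tends to $-\infty$ at infinity, so its maximum is less than~$r$. Hence there is $r_1<r$ such that, for $\e$ small,
\begin{equation}\label{field}
\PP G\leq r_1G\qquad\text{for }y\geq0.
\end{equation}

\smallskip
\emph{Step 2. The inequality on the road.}\\
On $y=0$ we have $\mu\wh G=h(a)G$, with $h(a):=\nu+d(\kappa a+b_0)$. Differentiating,
\[
\mu\,\LL(\wh G,G)=\big(N(a)+\e N_1(a)\big)G,
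\]
where
\[
N(a):=h(a)(ca-Da^2+\mu)-\mu\nu,\qquad N_1(a):=Dh(a)+d\kappa(2Da-c).
\]
These polynomials do not depend on $\e$. Where $h>0$,
\[
N(a)=h(a)\big(ca-H(a,\kappa a+b_0)\big)<0,
\]
because the separating line does not meet $\HH_c$. Where $h=0$, we have $N=-\mu\nu<0$. Moreover, either $h\equiv0$ and $N_1\equiv0$, or $\deg N_1\leq1<\deg N$. So $N_1/N$ is bounded on the closed set $\{h\geq0\}$. For $\e$ small, $N+\e N_1$ is therefore negative on this set, whence
\begin{equation}\label{road}
\LL(\wh G,G)<0\qquad\text{wherever }\wh G\geq0.
\end{equation}

\smallskip
\emph{Step 3. Propagation along the road.}\\
Fix $\e$ such that \eqref{field} and~\eqref{road} hold. Take $\eta$ from Lemma~\ref{lem:cut}, and set
\[
\ul v:=\delta(G-\eta),\qquad \ul u:=\wh{\ul v}=\delta\Big(\wh G-\frac\nu\mu\eta\Big).
\]
For $\delta$ small, $\PP\ul v\leq f(\ul v)$ at the points of the field where $\ul v>0$. Also $\LL(\ul u,\ul v)=\delta\LL(\wh G,G)<0$ where $\ul u>0$. At time $0$, the functions $\ul u,\ul v$ are positive only on bounded sets, independent of~$\delta$. Since $(u,v)$ is positive at time $1$, we can decrease $\delta$ so that $(\ul u,\ul v)(0,\cdot)\leq(u,v)(1,\cdot)$.

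Lemma~\ref{lem:max} now applies to $(p,w)=(\ul u,\ul v)(t,\cdot)-(u,v)(t+1,\cdot)$. Indeed $p>0$ forces $\ul u>0$, $w>0$ forces $\ul v>0$, and the sources are nonnegative. In particular,
\[
v(t+1,ct,0)\geq\ul v(t,ct,0)=\delta(1-\eta)\qquad(t\geq0).
\]
The same argument works with $G(t,-x,y)$. As $v$ is nondecreasing in $t$, there is $m_1>0$ such that
\begin{equation}\label{onroad}
v(t,x,0)\geq m_1\qquad\text{for }t\geq1+|x|/c.
\end{equation}

\smallskip
\emph{Step 4. From the road into the field.}\\
We send a round Gaussian upwards. The function $\Gamma:=\exp\big(-\frac\gamma2[x^2+(y-c't)^2]\big)$ satisfies, in the whole plane and with $b=\gamma(y-c't)$,
\[
\frac{\PP\Gamma}{\Gamma}\leq c'b-db^2+2d\gamma\leq\frac{c'^2}{4d}+2d\gamma<r
\]
if $\gamma>0$ is small. Apply Lemma~\ref{lem:cut} to $\Gamma$, obtaining $\eta'$ and $\delta'\leq\min(m_1,v_*)$. Let $\rho$ be the radius of the disc $\{\Gamma(0,\cdot)>\eta'\}$. Given $(x_0,y_0)\in\overline\Omega$, set $t_1:=1+(|x_0|+\rho)/c$ and
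\[
w(t,x,y):=\delta'\big(\Gamma(t-t_1,x-x_0,y+\rho)-\eta'\big)-v(t,x,y).
\]
At $t=t_1$ the disc lies below the road, so $w\leq0$ in $\overline\Omega$. For $t\geq t_1$ we have $w\leq0$ on $y=0$: this is clear if $|x-x_0|\geq\rho$, and follows from~\eqref{onroad} otherwise. Lemma~\ref{lem:max}, with $p\equiv0$, gives $w\leq0$ for $t\geq t_1$. Thus $v(t,x_0,y_0)\geq\delta'(1-\eta')$ at $t=t_1+(y_0+\rho)/c'$, and at all later times by monotonicity. This is the claim, with $m=\delta'(1-\eta')$ and $\tau=1+\rho/c+\rho/c'$.
\end{proof}

\subsection{Relaxation to the final state}\label{sec:relax}

One local estimate gives the uniqueness of the final state, its limit at infinity and the convergence behind the front. Here $R_0>0$ is arbitrary, and functions of $x$ are regarded as defined on the line $y=0$.

\begin{Lemma}\label{lem:relax}
Let $M,\delta>0$. Let $m>0$ if $R_0>1$, and $m=0$ otherwise. There is $L>0$ with the following property, for any $t_0\in\RR$ and $X_0=(x_0,y_0)\in\overline\Omega$. For $i=1,2$, let $(u_i,v_i)$ solve~\eqref{sys} for $t_0-L\leq t\leq t_0$, with sources $(T_i,I_i)$ in place of $(T_0,I_0)$, and with $0\leq\frac\mu\nu u_i,\,v_i\leq M$. Assume that
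\[
T_1\leq T_2,\qquad I_1\leq I_2,\qquad v_1\geq v_*,\qquad v_2\geq m
\]
in $Q:=\{t_0-L\leq t\leq t_0,\ X\in\overline\Omega,\ |X-X_0|\leq L\}$. Then
\[
(v_1-v_2)(t_0,X_0)\leq2\delta,\qquad\text{and}\qquad\frac\mu\nu(u_1-u_2)(t_0,x_0)\leq2\delta\quad\text{if }y_0=0.
\]
\end{Lemma}

\begin{proof}
By~\eqref{f} and compactness, there is $\sigma>0$ such that
\[
f(s_1)-f(s_2)\leq-\sigma\qquad\text{if }\ v_*\leq s_1\leq M\ \text{ and }\ m\leq s_2\leq s_1-\delta.
\]
Put $\ell:=\nu(1+2D)/(2d\mu)$ and consider the paraboloid
\[
Z:=\delta+\e\big[(x-x_0)^2+(y-y_0-\ell)^2+t_0-t\big],
\]
where $\e>0$ satisfies $\e(1+4d)\leq\sigma$ and $\e(\ell^2+2d\ell/\nu)\leq\delta$. We compute
\[
\PP Z=-\e(1+4d),\qquad
\mu\wh Z=\nu Z|_{y=0}+2d\e(y_0+\ell),\qquad
\LL(\wh Z,Z)=2d\e y_0\geq0.
\]
Choose $L>\ell$ with $\e L\geq M$ and $\e(L-\ell)^2\geq M$. The pair
\[
(p,w):=(u_1-u_2-\wh Z,\ v_1-v_2-Z)
\]
satisfies $p=\wh w$. It is nonpositive at $t=t_0-L$ and wherever $|X-X_0|\geq L$. So any point where $p>0$ lies in $Q$, and there $\LL(p,w)\leq T_1-T_2\leq0$. Any point where $w>0$ also lies in $Q$, and there $v_1-v_2>\delta$, so that $\PP w\leq-\sigma+\e(1+4d)\leq0$. By Lemma~\ref{lem:max}, $(p,w)\leq0$. Evaluating at $(t_0,X_0)$ gives the result.
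\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:state}]
Being bounded and nondecreasing in time, $(u,v)$ has a pointwise limit $(u_\infty,v_\infty)$, which is positive. Apply the local $L^q$ estimates first to the equation for $u$, then to the Robin problem for $v$. They bound the translates $(u,v)(t+n,\cdot)$ locally in $W^{2,1}_q$, uniformly in $n$. So the convergence is locally uniform and the limit is a stationary solution.

Let $(U,V)$ be any nonnegative, bounded, stationary solution. It lies above $(u,v)$ at all times. If $R_0>1$, Proposition~\ref{pro:lower} therefore gives $V\geq m$ in $\overline\Omega$, for some $m\in(0,v_*)$. If $R_0\leq1$, take $m=0$. The constant pair $(\frac\nu\mu v_*,v_*)$ solves~\eqref{sys} with zero sources. We use Lemma~\ref{lem:relax} three times, with $\delta$ arbitrarily small.
\begin{enumerate}
\item Taking $v_1=v_*$ and $v_2=V$ gives $(U,V)\geq(\frac\nu\mu v_*,v_*)$.
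\item We may then take for $v_1,v_2$ any two such stationary solutions, in either order. They must coincide.
\item For $|X_0|$ large, $T_0$ and $I_0$ vanish in $Q$, and we may take $v_1=V$ and $v_2=v_*$. Together with the first point, this gives the limits at infinity.\qedhere
\end{enumerate}
\end{proof}

\subsection{The spreading speed}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
Fix $M$ such that $\frac\mu\nu u_\infty\leq M$ and $v_\infty\leq M$.

\smallskip
\emph{Behind the front.}\\
Let $0<\theta<\theta'<1$. Take $m,\tau$ from Proposition~\ref{pro:lower}, with $c=\theta'c_*$ and $c'=\theta'\cSIR$. Given $\delta>0$, take $L$ from Lemma~\ref{lem:relax}. If $|x_0|/c_*+y_0/\cSIR\leq\theta t_0$, every point of $Q$ satisfies
\[
t-\frac{|x|}c-\frac y{c'}\geq\Big(1-\frac\theta{\theta'}\Big)t_0-L\Big(1+\frac1c+\frac1{c'}\Big).
\]
The right-hand side exceeds $\tau$ for $t_0$ large, and then $v\geq m$ in $Q$. Lemma~\ref{lem:relax}, applied with $v_1=v_\infty\geq v_*$ and $v_2=v$ at the points $X_0$ and $(x_0,0)$, yields
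\[
0\leq v_\infty(X_0)-v(t_0,X_0)\leq2\delta,\qquad
0\leq u_\infty(x_0)-u(t_0,x_0)\leq\frac{2\nu}\mu\,\delta.
\]
So the convergence is uniform in the triangle $|x|/c_*+y/\cSIR\leq\theta t$. Choosing $\theta>1-\e/c_*$ proves~\eqref{inner}.

\smallskip
\emph{Ahead of the front.}\\
Let $(a,b)$ realise the minimum in~\eqref{c*}, and let $E:=Ae^{-a(\pm x-c_*t)-by}$ with $A>0$. Then $\mu\wh E=(\nu+db)E|_{y=0}>0$, and
\[
\PP E-rE=\big(c_*a-F(a,b)\big)E\geq0,\qquad
\LL(\wh E,E)=\big(c_*a-H(a,b)\big)\wh E\geq0.
\]
Take $A$ so large that, for all $t\geq0$, $E\geq M$ on the support of $I_0$ and $\wh E\geq\frac\nu\mu M$ on that of $T_0$. Each component of $(u-\wh E,v-E)$ can then be positive only where the corresponding source vanishes. Since $f(v)\leq rv$, Lemma~\ref{lem:max} gives $(u,v)\leq(\wh E,E)$ for both signs. This proves~\eqref{outer}.

\smallskip
\emph{The threshold.}\\
For $a>0$ we have $F(a,b)/a\geq2\sqrt{dr}=\cSIR$, with equality only at $(a,b)=(\sqrt{r/d},0)$. Thus $c_*\geq\cSIR$. As the infimum in~\eqref{c*} is attained, equality holds if and only if $H/a\leq\cSIR$ at that point. This reads $D\sqrt{r/d}\leq2\sqrt{dr}$, that is, $D\leq2d$.
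\end{proof}

\section{The influence of $R_0$ and $D$}\label{sec:parameters}

It is stressed in~\cite{SIRT} that an epidemic with $R_0$ close to $1$ may still spread fast. Formula~\eqref{c*} shows this directly. For $R_0>1$ and $D>d$,
\begin{equation}\label{bounds}
r\sqrt{\frac D{r+\mu}}\ \leq\ c_*\ \leq\ D\sqrt{\frac r{D-d}},\qquad r=\alpha(R_0-1).
\end{equation}
For the upper bound, take $b=0$ and $a^2=r/(D-d)$, so that $F=H=Da^2$. For the lower bound, a minimiser satisfies $c_*a\geq r$ and $Da^2\leq c_*a+\mu$, whence
\[
\frac D{c_*^2}\leq\frac{c_*a+\mu}{(c_*a)^2}\leq\frac1r+\frac\mu{r^2}.
\]
For any fixed $R_0>1$, the speed is therefore of order $\sqrt D$ as $D\to+\infty$, whereas $\cSIR$ does not depend on $D$. Finer asymptotics are given in~\cite{BRR,SIRT}.

\section{Discussion and conclusions}

We have recovered Theorems~3.4, 3.5 and~3.6 of~\cite{SIRT} with no restriction on the parameters. The argument is simpler than the earlier ones in three respects.

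\begin{enumerate}
\item The sharp lower bound along the road comes from the single real function~\eqref{G}, defined on the whole half-plane. To check it, one needs the signs of a quadratic polynomial and of a polynomial of degree at most three. The separating line supplies both.

\item The construction applies to every $c\in(0,c_*)$ and every $D>0$. It uses only that $\FF_c$ and $\HH_c$ are disjoint, and requires no study of how they touch at $c=c_*$. The value $D=2d$ appears only in the last line of the proof.

\item No Liouville theorem for the system without sources is needed, and no limits of spatial translates are taken. Comparison with one paraboloid does their work.
\end{enumerate}

The method relies on the road being straight and the coefficients constant, so that an affine map of position can avoid two fixed convex sets. Whether a Gaussian with a corrector gives an equally short proof in the periodic settings of~\cite{GMZ,Zhang} is a question we leave open.

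\begin{thebibliography}{99}

\bibitem{AW} D.~G. Aronson, H.~F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, \emph{Adv. Math.} 30 (1978), 33--76.

\bibitem{BDR} H. Berestycki, R. Ducasse, L. Rossi, Generalized principal eigenvalues for heterogeneous road-field systems, \emph{Commun. Contemp. Math.} 22 (2020). arXiv:1810.13180.

\bibitem{BRR} H. Berestycki, J.-M. Roquejoffre, L. Rossi, The influence of a line with fast diffusion on Fisher-KPP propagation, \emph{J. Math. Biol.} 66 (2013), 743--766.

\bibitem{further} H. Berestycki, J.-M. Roquejoffre, L. Rossi, Fisher-KPP propagation in the presence of a line: further effects, \emph{Nonlinearity} 26 (2013), 2623--2640.

\bibitem{shape} H. Berestycki, J.-M. Roquejoffre, L. Rossi, The shape of expansion induced by a line with fast diffusion in Fisher-KPP equations, \emph{Comm. Math. Phys.} 343 (2016), 207--232.

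\bibitem{SIRT} H. Berestycki, J.-M. Roquejoffre, L. Rossi, Propagation of epidemics along lines with fast diffusion, \emph{Bull. Math. Biol.} 83 (2021). arXiv:2005.01859.

\bibitem{BGT} B. Bogosel, T. Giletti, A. Tellini, Propagation for KPP bulk-surface systems in a general cylindrical domain, \emph{Nonlinear Anal.} 213 (2021). arXiv:2006.14224.

\bibitem{ES} L.~C. Evans, P.~E. Souganidis, A PDE approach to geometric optics for certain semilinear parabolic equations, \emph{Indiana Univ. Math. J.} 38 (1989), 141--172.

\bibitem{GMZ} T. Giletti, L. Monsaingeon, M. Zhou, A KPP road-field system with spatially periodic exchange terms, \emph{Nonlinear Anal.} 128 (2015), 273--302.

\bibitem{HL} C. Henderson, K.-Y. Lam, A Hamilton-Jacobi approach to road-field reaction-diffusion models, arXiv:2407.15760.

\bibitem{Hopf} E. Hopf, A remark on linear elliptic differential equations of second order, \emph{Proc. Amer. Math. Soc.} 3 (1952), 791--793.

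\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov, N.~N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{Lieberman} G.~M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{Zhang} M. Zhang, Spreading speeds and pulsating fronts for a field-road model in a spatially periodic habitat, \emph{J. Differential Equations} 304 (2021), 191--228.

\end{thebibliography}

\end{document}
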